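\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Straight Synchronization Defects with Prescribed Directions and
Phase Jumps in Spiral Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiral waves are constructed on the whole plane in reaction-diffusion media
that have undergone any finite number of period doublings. The media consist of a
Ginzburg-Landau oscillator driving a chain of subharmonic modes. For an
explicit open set of parameters, the topological sum rule is proved to be the
only constraint on the synchronization defects: every finite set of
directions and phase jumps that obeys it occurs in an exactly time-periodic
solution. The defect lines are stationary and asymptotically straight, and
their profile and their offset from the core are determined. The proof rests
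on a Lyapunov functional in which the distance from the core plays the role
of time.
\end{abstract}

\maketitle

A one-armed spiral wave cannot keep its rotational symmetry when the
oscillations of the medium double their period. Goryachev, Chat\'e and Kapral
\cite{GCK} found that the mismatch is concentrated on $\Omega$ curves, across
which the phase slips by a multiple of $2\pi$, and they derived a sum rule for
the slips. In their simulations the period-2 curve was stationary and straight
outside the core, with a hyperbolic-tangent profile. Such curves are seen in
experiments \cite{exp}, their types have been enumerated \cite{IJBC}, and their
shape and number have been described by kinematic and linear amplitude models
\cite{ZK,RK}. The mathematical theory explains the spectral origin of the
instability and treats one-dimensional defects that model a cross section of a
curve \cite{SS,DS,IS}. Interfaces ending at a point have been analyzed in
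variational problems \cite{var}. We know of no published proof, however, that an
Archimedean spiral with a stationary $\Omega$ curve solves a reaction-diffusion
equation on the plane, or of which arrangements allowed by the sum rule
occur. In this Letter we prove, for an explicit class of nonvariational
media, that all of them occur, and we find the shape and profile of the curves.

The media obey $\partial_t{\bf c}={\bf R}({\bf c})+\nabla^2{\bf c}$, with
${\bf c}=(B_0,\dots,B_K)\in\mathbb C^{K+1}$ and cubic kinetics:
\begin{equation}\label{model}
\begin{split}
\partial_tB_0&=\nabla^2B_0+(1+i\omega_0)B_0-(1+i\beta)|B_0|^2B_0,\\
\partial_tB_j&=\nabla^2B_j+(\mu_j+i\omega_j)B_j+\gamma_jB_{j-1}\bar B_j-|B_j|^2B_j,
\qquad 1\le j\le K,
\end{split}
\end{equation}
where $\gamma_j>0$. The first line is the complex Ginzburg-Landau (CGL)
equation. Each further line is the standard equation of a 2:1 parametric
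resonance \cite{Coullet}, forced here by the preceding mode. For every integer
$n\neq0$ and all small $\beta\ne0$, the CGL equation has a smooth bounded spiral
solution \cite{CGL}
\begin{equation}\label{spiral}
B_0=e^{i\omega t}F_0,\qquad F_0=\rho_0(r)\,e^{i[n\theta+\psi_0(r)]},
\end{equation}
with $\rho_0(0)=0$ and $\rho_0>0$ for $r>0$. As $r\to\infty$ one has
$\psi_0'\to k\neq0$, $\rho_0\to a_0=\sqrt{1-k^2}>0$ and $\rho_0'\to0$.
We fix any spiral with these properties and with
$\omega=\omega_0-\beta a_0^2\neq0$. The smallness of $\beta$ plays no further
role.

Define recursively
\begin{equation}
\nu_j=\omega_j-2^{-j}\omega,\quad
\Gamma_j=\sqrt{\gamma_j^2a_{j-1}^2-\nu_j^2},\quad
\mu_j^*=4^{-j}k^2-\Gamma_j,\quad
m_j=\mu_j-\mu_j^*,\quad a_j=\sqrt{m_j},
\end{equation}
and assume that
\begin{equation}\label{cond}
\nu_jk<0,\qquad |\nu_j|<\gamma_ja_{j-1},\qquad 0<m_j<2\Gamma_j
\qquad(1\le j\le K).
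\end{equation}
These conditions can be met by choosing $\omega_j$, $\gamma_j$ and $\mu_j$ in
turn, and they define an open set. Substitution shows that (\ref{model}) has the
plane wave ${\bf V}(\omega t+kx)$, where
\begin{equation}
V_j(\phi)=a_je^{i(2^{-j}\phi+\delta_j)},\qquad \delta_0=0,\qquad
2\delta_j=\delta_{j-1}+\arcsin\frac{\nu_j}{\gamma_ja_{j-1}} .
\end{equation}
Its period is $2^KT$, with $T=2\pi/|\omega|$, and its $j$th doubling takes place
at $\mu_j=\mu_j^*$. The doubling mode has group velocity
$2^{1-j}\nu_jk/\Gamma_j$, so the first condition in (\ref{cond}) says that it is
transported toward the core.

A configuration of defects consists of directions
$0\le\theta_1<\dots<\theta_N<2\pi$ and phase jumps $2\pi s_1,\dots,2\pi s_N$,
where the integers $s_l$ are not divisible by $2^K$. Let $\ell(\theta)$ be an
integer step function that jumps by $s_l$ at $\theta_l$ (mod $2\pi$), and put
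$\phi=\omega t+n\theta+\psi_0(r)+2\pi\ell(\theta)$. The field ${\bf V}(\phi)$ is
single valued exactly when
\begin{equation}\label{sum}
n+s_1+\dots+s_N\equiv0\pmod{2^K},
\end{equation}
which is the sum rule of Ref.~\cite{GCK}. We say that the $l$th defect has
\emph{level} $j$ if $s_l$ is an odd multiple of $2^{j-1}$. Our result is the
converse of the sum rule.

\medskip\noindent
{\bf Theorem.} \emph{Assume (\ref{cond}). For every configuration obeying
(\ref{sum}), Eq.~(\ref{model}) has a smooth bounded solution
$B_j=e^{i\omega t/2^j}F_j(r,\theta)$ on the whole plane such that
\begin{equation}\label{far}
{\bf c}={\bf V}(\phi)+O(r^{-1})
\end{equation}
uniformly in closed sectors that contain no $\theta_l$. In a small sector around
a direction $\theta_l$ of level $j$, the modes $B_0,\dots,B_{j-1}$ still obey
(\ref{far}), while
\begin{equation}\label{profile}
B_j=V_j(\phi_+)\tanh\!\Big[\sqrt{m_j/2}\;r\big(\theta-\vartheta_l(r)\big)\Big]
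+O(r^{-1/2}).
\end{equation}
Here $\phi_+$ is the continuation of $\phi$ from the side $\theta>\theta_l$, and
the $\Omega$ curve $\theta=\vartheta_l(r)$ is smooth and satisfies
\begin{equation}\label{shape}
\vartheta_l(r)=\theta_l-\frac{n}{kr}+O(r^{-3/2}).
\end{equation}}

For $K=n=N=1$ this is the period-2 pattern of Ref.~\cite{GCK}. The difference
${\bf c}(t+T)-{\bf c}(t)$ has modulus $2|B_1|$, so (\ref{profile}) gives a
square-root amplitude and a hyperbolic-tangent profile. The width varies as
$(\mu_1-\mu_1^*)^{-1/2}$, as is usual for a kink at a pitchfork, whereas the fit
to R\"ossler data in Ref.~\cite{GCK} has exponent $-1$. By (\ref{shape}), each curve
converges to a straight line tangent to the circle of radius $|n/k|$ about the
core. For a one-armed spiral this radius is the wavelength divided by $2\pi$.
This is the shape of a line that crosses Archimedean fronts at right angles.
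Kinematic modeling of the shape goes back to Ref.~\cite{ZK}; what we add is a
derivation from the field equations, with an error bound.

The proof treats one doubling at a time. Each $B=F_j$ must solve
\begin{equation}\label{stage}
\nabla^2B+(\mu+i\nu)B+\gamma F\bar B-|B|^2B=0,
\end{equation}
where $F=F_{j-1}$ is already known and is smooth with bounded derivatives. We drop
the index $j$. Until the stages are assembled at the end, $n$ and $k$ stand for
$2^{1-j}$ times their original values, so that $m=\mu-k^2/4+\Gamma$.

Call a function of large $r$ \emph{tame} if all its derivatives of positive order
are $O(r^{-2})$. It then approaches its limit at the rate $O(r^{-1})$. Call $F$
\emph{locked} in an open sector if, uniformly in closed subsectors,
\begin{equation}
F=e^{i\Phi}[\rho(r)+O(r^{-2})],\qquad \Phi=n\theta+\psi(r),
\end{equation}
where $\rho$ and $v=\psi'$ are tame, with limits $a_{j-1}$ and $k$. The spiral
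$F_0$ is locked in every sector. Indeed, it obeys
\[
\rho''+\rho'/r-n^2\rho/r^2+\rho(1-\rho^2-v^2)=0,\qquad
v'+v/r+2\rho'v/\rho=\beta(\rho^2-a_0^2).
\]
The linearization at $r=\infty$ has characteristic polynomial
$\lambda^3+(4k^2-2a_0^2)\lambda-4\beta ka_0^2$, which has no root on the imaginary
axis. The derivative of $(\rho,\rho',v)$ is therefore a bounded solution of an
asymptotically hyperbolic linear system with forcing $O(r^{-2})$. It is
$O(r^{-2})$ by the exponential dichotomy, and further differentiation gives the
same bound at all orders.

We first solve (\ref{stage}) on a disk $r<R$. The Dirichlet data, specified
below, have three arc-length derivatives bounded uniformly in $R$. At an interior
maximum of $|B|$ one has $|B|^2\le|\mu|+\gamma\sup|F|$, and this remains true if
all terms other than $\nabla^2B$ are multiplied by a factor in $(0,1]$. The
Leray-Schauder theorem and the Schauder estimates \cite{GT} then give a solution
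whose $C^{2,\alpha}$ norm is bounded independently of $R$. Along a sequence
$R\to\infty$ these solutions converge locally in $C^2$ to a solution on the plane,
which is smooth with bounded derivatives. The difficulty is that this limit might
forget the boundary data, or even vanish. To exclude this we need estimates that
are uniform in $R$. Below, $C$ and $c$ denote positive constants, $r$ exceeds a
large radius $r_1$, and none of $C,c,r_1$ depends on $R$.

In a sector where $F$ is locked, define tame functions $\chi(r)$ and $\hat m(r)$,
with $|\chi|<\pi/4$, and a new field $b=p+iq$ by
\begin{equation}\label{gauge}
\gamma\rho\sin2\chi=\nu+\frac{k}{2r},\qquad
\hat m=\mu-\frac{v^2}{4}+\gamma\rho\cos2\chi,\qquad
B=\sqrt{\hat m}\,e^{i(\Phi/2+\chi)}\,b .
\end{equation}
Note that $\hat m\to m$ and $\nabla^2(\Phi/2+\chi)=k/2r+O(r^{-2})$. With
$\partial_y=r^{-1}\partial_\theta$, Eq.~(\ref{stage}) becomes
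\begin{align}
p_{rr}+p_{yy}-kq_r-2\nu q-W_p&=f_1,\label{P}\\
q_{rr}+q_{yy}+kp_r-W_q&=f_2,\label{Q}
\end{align}
where $W=\frac m4(1-|b|^2)^2+\Gamma q^2$ and
\begin{equation}\label{f}
f=f_1+if_2=-\frac{in}{r}\,b_y-(\hat m-m)(1-|b|^2)b
+O\Big(\frac{|b_r|+|q|}{r}+\frac1{r^2}\Big).
\end{equation}
The wells $b=\pm1$ are the two synchronization states, and the equations are
invariant under $b\to-b$. Put $M=2\Gamma-m>0$ and $W_0=\frac m4(1-p^2)^2$. Since
$b$ is bounded,
\[
qW_q\ge Mq^2,\qquad |W_q|\le C|q|,\qquad |W_p|\le C\sqrt W,\qquad
0\le W-W_0\le Cq^2 .
\]
We use the energy and dissipation densities
\[
e=\tfrac12|b_y|^2+W,\qquad d=|b_r|^2+q_y^2+q^2,
\]
in terms of which $|f|^2\le Cr^{-2}(e+d)+Cr^{-4}$.

The term $2\nu q$ makes the system nonvariational, but it is also the source of a
Lyapunov functional \cite{tools}. Let $\eta=-2\nu/k$, which is positive by
(\ref{cond}), and set
\[
h_1=e-\tfrac12|b_r|^2+\eta qq_r,\qquad h_2=p_yq_y+qW_p-p_rq_r .
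\]
Multiply (\ref{P}) by $p_r$ and (\ref{Q}) by $q_r$, and add. The only
nonconservative term on the left is $-2\nu qp_r=\eta kqp_r$, which we eliminate
by multiplying (\ref{Q}) by $q$. Because
$\partial_y\partial_r=\partial_r\partial_y+r^{-1}\partial_y$, the result is
\begin{equation}\label{h1}
\partial_rh_1=\eta\,(q_r^2+q_y^2+qW_q)-\frac{|b_y|^2}{r}
+\partial_y(b_r\!\cdot b_y-\eta qq_y)-f\!\cdot b_r+\eta f_2q ,
\end{equation}
where the dot is the real scalar product. Multiplying instead (\ref{P}) by $q_r$
and (\ref{Q}) by $p_r$ gives
\begin{equation}\label{h2}
\partial_rh_2=k(p_r^2-q_r^2)-2\nu qq_r-p_rW_q+q\,\partial_rW_p-\frac{2p_yq_y}{r}
+\partial_y(p_rq_y+q_rp_y)-p_rf_2-q_rf_1 .
\end{equation}
The first four terms of (\ref{h2}), divided by $k$, are at least
$\frac12p_r^2-C(q^2+q_r^2)$. Fix a small $\varepsilon\in(0,|k|]$ and put
$h=h_1+\varepsilon h_2/k$. The dissipative terms in $\partial_rh$ are then at least
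$cd$. The flux $P$ under $\partial_y$ obeys $|P|\le C\sqrt{de}$, and
$|h-e|\le C(d+\sqrt{de})$.

For an angular weight $0\le\zeta(\theta)\le1$ write
$\av{g}=\int g\,\zeta\,r\,d\theta$, and let $H=\av h$, $E=\av e$ and $D=\av d$.
Using $\av g'=\av{g_r}+\av g/r$ and Young's inequality, we obtain
\begin{equation}\label{mono}
H'\ge cD+\frac1r\av{W_0-\tfrac12p_y^2}+\av{P_y}-\frac{CE}{r^2}-\frac{C}{r^3},
\qquad E\le\tfrac32H+CD .
\end{equation}
Two further facts will be needed. If the boundary data are real, then $q=q_y=0$
at $r=R$, so that
\begin{equation}\label{bdry}
H(R)\le E(R).
\end{equation}
Next, the total dissipation $J(r)=\int_r^RD\,dr'$ has the following property for
each $\alpha>0$:
\begin{equation}\label{absorb}
J\le C(D+r^{-\alpha})\ \text{on }[r_1,R]
\quad\Longrightarrow\quad J\le C'r^{-\alpha}.
\end{equation}
In fact, the hypothesis reads $J'\le-J/C+r^{-\alpha}$, and it also bounds $J(r_1)$
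independently of $R$, because $D\le Cr$. Gronwall's inequality gives the
conclusion.

We can now show that no defect appears in a sector where the boundary data have
none. Suppose that $b=1$ at $r=R$ in a sector where $F$ is locked. Take
$\zeta=\zeta_0^6$, with $\zeta_0$ a smooth cutoff supported in this sector. Then
\[
|\av{P_y}|=\Big|\int P\zeta'\,d\theta\Big|
\le\frac c2D+\frac{C}{r^2}\int e\,\zeta_0^4\,r\,d\theta
\le\frac c2D+\frac{E}{12r}+\frac{C}{r^3}.
\]
The last step uses $Cr^{-2}\zeta_0^4\le\zeta_0^6/12r+C'r^{-4}$ and the
boundedness of $e$. Since $W_0-\frac12p_y^2\ge-e$, Eq.~(\ref{mono}) gives
$H'\ge cD-7E/6r-Cr^{-3}$, and hence
\[
(r^{7/4}H)'\ge c\,r^{7/4}D-Cr^{-5/4}.
\]
By (\ref{bdry}), $H(R)\le0$, so integration yields $H+cJ\le Cr^{-2}$. As
$H\ge-CD$, property (\ref{absorb}) gives $J\le Cr^{-2}$. We also have
$E\le C(D+r^{-2})$.

Consequently, where $\zeta=1$, the integral of $|\nabla b|^2+W$ over a unit disk at
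radius $r$ is $O(r^{-2})$. The uniform gradient bound forces $b$ to be close to
one of the wells at each point, and by connectedness this well is the boundary
value $1$. The difference $w=b-1$ vanishes at $r=R$, has local $L^2$ norm
$O(r^{-1})$, and obeys $|\nabla^2w|\le C(|w|+|\nabla w|+r^{-2})$. Local elliptic
estimates \cite{GT} give, in any smaller sector and up to the boundary,
\begin{equation}\label{edge}
|b-1|+|\nabla b|\le C/r .
\end{equation}

For the limiting solution on the plane this bound can be improved. By
(\ref{P})--(\ref{f}) and (\ref{edge}),
\[
\nabla^2w+ikw_r-2m\,{\rm Re}\,w-2(\nu+i\Gamma)\,{\rm Im}\,w=O(r^{-2}).
\]
At a point ${\bf r}_0$, replace $\partial_r$ by the derivative in the fixed
direction of ${\bf r}_0$. The symbol of the resulting real $2\times2$ operator has
determinant
\[
(|\xi|^2+2m)(|\xi|^2+2\Gamma)-k^2\xi_1^2+2i\nu k\xi_1 .
\]
This never vanishes for real $\xi$: its imaginary part is nonzero unless
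$\xi_1=0$, and then it is positive. The inverse is a smooth symbol of order
$-2$, so the Green function is integrable against every power of the distance.
Cut $w$ off at a distance from ${\bf r}_0$ that is a small multiple of
$r_0=|{\bf r}_0|$. By (\ref{edge}), the frozen operator maps the truncated
function to $O[(1+|{\bf r}-{\bf r}_0|)r_0^{-2}]$. Convolution with the Green
function gives
\begin{equation}\label{lock}
b=1+O(r^{-2}).
\end{equation}
Thus $B$ is again locked, with amplitude $\sqrt{\hat m}$ and phase $\Phi/2+\chi$.

Next we prove that a kink placed on the boundary extends inward as a single
$\Omega$ curve. Let $\kappa=\sqrt{m/2}$ and $U(y)=\tanh\kappa y$. Let $U_R$ be the
odd function obtained by interpolating, with a smooth cutoff, between $U(y)$ for
$|y|\le\sqrt R$ and ${\rm sgn}\,y$ for $|y|\ge2\sqrt R$. Suppose that
$b=U_R(R(\theta-\theta_*))$ at $r=R$, in an open sector where $F$ is locked. Take
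$\zeta$ to be the indicator of a subsector $[\theta_-,\theta_+]$ with $\theta_*$
in its interior. By (\ref{edge}), $|b\mp1|+|\nabla b|\le C/r$ near the edges
$\theta_\pm$, so $\av{P_y}=O(r^{-2})$. Define
\[
u=p_y-\kappa(1-p^2),\qquad X=\av{u^2},\qquad \sigma=4\kappa/3 .
\]
Completing the square, $\frac12p_y^2+W_0=\frac12u^2+\kappa(p-p^3/3)_y$, gives
$E=\sigma+X/2+O(D+r^{-2})$. An integration by parts gives
\[
\av{p_yq_y+qW_p}=\av{uq_y+2\kappa puq}+O(D+r^{-2}).
\]
Moreover $|W_0-\frac12p_y^2|\le C|u|\sqrt e$. With (\ref{mono}) and (\ref{bdry}),
these relations yield
\begin{align}
H-\sigma&\ge X/4-C(D+r^{-2}),\qquad\qquad H(R)-\sigma\le CR^{-2},\label{low}\\
H'&\ge cD-C(\sqrt X+X)/r-Cr^{-2}.\label{up}
\end{align}

The term $\sqrt X/r$ comes from the divergence of the rays, and it must be
absorbed by the dissipation. On a given arc, with arc length $y$, let $y_0$ be
a zero of $p$. Put $w_1=p-U(y-y_0)$ and $g=p_{yy}+m(1-p^2)p$. Then
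\begin{equation}\label{odes}
(w_1)_y=u-\kappa(p+U)w_1,\qquad u_y=g+2\kappa pu .
\end{equation}
Integrate the first equation away from $y_0$. As long as $|w_1|\le\frac12$, its
integrating factor is at most $Ce^{-\kappa|y-y'|}$, so $|w_1|\le C\sqrt X$. If $X$
is below a small constant $X_0$, this bound therefore holds on the entire arc. The
second equation then has the same kind of integrating factor when it is integrated
from the edges, where $u=O(r^{-1})$, toward $y_0$. Young's convolution inequality
gives
\begin{equation}\label{coer}
X\le X_0\quad\Longrightarrow\quad
\av{w_1^2+(w_1)_y^2}\le CX,\qquad X\le C(\av{g^2}+r^{-2}).
\end{equation}

Suppose now that $H-\sigma\le X_0/8$ on an interval $[r,R]$. At each radius of this
interval, (\ref{low}) shows that either $X\le X_0$ or $X\le C(D+r^{-2})$. In
particular $X+E\le C(1+D)$. By (\ref{P}), $g=-p_{rr}+O(|q|+|q_r|+|f|)$. In both
cases, therefore,
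\begin{equation}\label{XG}
X\le C(G+D+r^{-2}),\qquad G=\av{|\nabla b_r|^2}.
\end{equation}
To bound $G$, differentiate (\ref{P}) and (\ref{Q}) in $r$. The field $z=b_r$ obeys
\[
z_{rr}+z_{yy}=f_r+2b_{yy}/r+O(|z|+|\nabla z|).
\]
Multiply by $z$ times the square of a cutoff, and integrate by parts, also in the
terms $f_r$ and $b_{yy}$. The integral of $|\nabla z|^2$ over a disk of radius
$\frac12$ is then bounded by $C$ times the integral of $|z|^2+|f|^2+r^{-2}e$ over
the concentric unit disk. We sum over a covering with bounded overlap, using
(\ref{edge}) where the disks protrude from the sector. Together with (\ref{XG}),
this gives
\begin{equation}\label{cacc}
\int_{r+1}^{R-1}(G+X)\,dr'\le C\,[J(r)+1/r].
\end{equation}

On the range of (\ref{cacc}) we use $(\sqrt X+X)/r'\le\delta X+C_\delta/r'^2$,
which holds for any $\delta>0$ once $r_1$ is large. On the two end intervals, of
length at most one, we use $X\le C(1+D)$. For small $\delta$, integration of
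(\ref{up}) gives
\begin{equation}\label{key}
H(r)-\sigma+cJ(r)\le C/r .
\end{equation}
Choose $r_1$ so large that the right side is less than $X_0/8$. The assumption
$H-\sigma\le X_0/8$ holds strictly at $R$, and (\ref{key}) shows that it cannot
first fail at any $r\ge r_1$. Hence (\ref{key}) holds on all of $[r_1,R]$. By
(\ref{low}) it implies $J\le C(D+1/r)$, and (\ref{absorb}) gives $J\le C/r$.

This bound fixes the direction of the defect. The quantity
$S(r)=\int_{\theta_-}^{\theta_+}(p-p^3/3)\,d\theta$ obeys
$|S'|\le C\sqrt{ED}/r\le C(D+r^{-2})$, and its value at $R$ is
$S_*=\frac23(\theta_++\theta_--2\theta_*)$. Letting $R\to\infty$, we find for the
solution on the plane
\begin{equation}\label{tail}
|S(r)-S_*|\le\frac Cr,\qquad \int_r^\infty{\cal N}\,dr'\le\frac Cr,\qquad
{\cal N}=X+D+G+r^{-2}.
\end{equation}
Direct differentiation gives $|X'|+|D'|\le C{\cal N}$, so $X+D\le C/r$ at every
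large radius. By (\ref{coer}) and the Sobolev inequality on the arc, $w_1$ and
$q$ are uniformly $O(r^{-1/2})$. Second derivatives are bounded, so $(w_1)_y\to0$
uniformly as well. It follows that $p$ has exactly one zero on each arc, and that
$p_y\ge\kappa/2$ there. The zeros form a smooth curve $\theta=\vartheta(r)$, and
\begin{equation}\label{kink}
b=U(Y)+O(r^{-1/2}),\qquad Y=r[\theta-\vartheta(r)].
\end{equation}
Inserting $p=U+w_1$ in $S$ and using (\ref{coer}) gives
$S=\frac23(\theta_++\theta_--2\vartheta)+O(r^{-1})$. Thus
$\vartheta=\theta_*+O(r^{-1})$.

The coefficient of $1/r$ follows from a solvability condition. Put
$\tau=r\vartheta'$. On the curve $\tau=-p_r/p_y$, so $\tau^2\le C(D+G)$. Let $Z$
be the decaying solution of
\[
(-\partial_Y^2+M+mU^2)Z=-2\nu U' .
\]
The operator on the left is positive. Hence $Z$ is even, it decays exponentially,
and $I=\int U'Z\,dY$ is nonzero. Multiply (\ref{P}) by $U'(Y)$ and (\ref{Q}) by
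$Z(Y)$, add, and integrate over the arc. The edge terms are exponentially small.
Expand $W_p$ and $W_q$ about $(U,0)$. The linear terms in $w_1$ drop out because
$U'$ is the translation mode of the kink, and those in $q$ cancel by the choice
of $Z$. The quadratic remainder is $O(X+D)$. This leaves
\[
\av{p_{rr}U'+q_{rr}Z-kq_rU'+kp_rZ}=\av{f_1U'+f_2Z}+O({\cal N})
=-\frac{n}{r}\,I+O({\cal N}).
\]
The second equality uses (\ref{f}) and the oddness of $(1-U^2)UU'$.

On the left we insert $p_r=(w_1)_r+(Y/r-\tau)U'$ in the last term, and note that
$YU'Z$ is odd. For $\Xi=U'$ or $Z$ and any field $\varphi$,
\[
\av{\varphi_r\Xi}=\av{\varphi\,\Xi}'
+O\big[\av{\varphi^2}^{1/2}(r^{-1}+|\tau|)\big].
\]
For $\varphi=p_r,q_r,q,w_1$ the error is $O({\cal N})$. Therefore
\begin{equation}
\Big(k\tau-\frac nr\Big)I=\Lambda'+O({\cal N}),\qquad
\Lambda=\av{p_rU'+q_rZ-kqU'+kw_1Z}=O(r^{-1/2}).
\end{equation}
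Divide by $r$ and integrate from $r$ to $\infty$, by parts in the term with
$\Lambda'$. By (\ref{tail}),
\begin{equation}\label{offset}
\vartheta(r)=\theta_*-\frac{n}{kr}+O(r^{-3/2}).
\end{equation}

It remains to assemble the cascade, and we restore the original meaning of $n$ and
$k$. Starting from $\rho_0$ and $\psi_0$, use (\ref{gauge}) at stage $j$ to define
\[
\rho_j=\sqrt{\hat m},\qquad \psi_j=\psi_{j-1}/2+\chi,\qquad
\Theta_j=2^{-j}[n\theta+2\pi\ell(\theta)]+\psi_j(r).
\]
The functions $\rho_j$ and $\psi_j'$ are tame. By the sum rule, $e^{i\Theta_j}$ is
single valued. Across $\theta_l$ it is multiplied by $\exp(2\pi is_l/2^j)$, so it
is continuous at directions of level above $j$ and changes sign at those of level
$j$. We prove by induction that
\begin{equation}\label{ind}
F_j=e^{i\Theta_j}[\rho_j(r)+O(r^{-2})]
\end{equation}
in every closed sector containing no direction of level $\le j$.

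This is true for $j=0$. If it is true for $j-1$, then $F_{j-1}$ is locked away
from the directions of level below $j$. For $F_j$ we take the boundary data
$\rho_j(R)e^{i\Theta_j}$, with two modifications. Near each direction of level $j$
we multiply by $|U_R(R(\theta-\theta_l))|$. Near each direction of lower level we
multiply by a fixed smooth function of arc length that vanishes near that
direction and equals 1 at distances greater than 1. These data have the required
uniform smoothness. In the variable $b$, for large $R$, they equal $\pm1$ in every
small sector free of directions of level $\le j$, and $\pm U_R$ around each
direction of level $j$. The estimates above require nothing but boundedness
outside the sector considered. Hence (\ref{lock}) gives (\ref{ind}), while
(\ref{kink}) and (\ref{offset}) give (\ref{profile}) and (\ref{shape}), the ratio
$n/k$ being the same at every stage. Finally, $\rho_j=a_j+O(r^{-1})$ and
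$\psi_j=2^{-j}\psi_0+\delta_j+O(r^{-1})$, so (\ref{ind}) implies (\ref{far}). The
theorem is proved.

In the basic case $K=n=N=1$ the defect also reaches the core. Extend $\chi$
continuously to $r=0$, and consider the closed set where $F_1^2\bar F_0e^{-2i\chi}$
is real and nonpositive. It contains the origin, and at large $r$ it coincides
with the $\Omega$ curve. On a loop that avoids this set, the product has winding
number zero. On a loop that encircles the origin once, the winding number would be
odd. The set therefore meets every such loop, and so it contains an unbounded
connected subset through the origin.

The $K$ levels correspond to the $K$ types of curves anticipated in
Ref.~\cite{GCK}. For period 4, the curves $\Omega_1$ and $\Omega_2$ of that work,
with jumps $\pm6\pi$ and $4\pi$, have levels 1 and 2. The theorem realizes all
$2^K-1$ nonzero jumps, and also the spirals with three or more curves that were
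considered possible there but were not observed. No balance among the directions
is required. A single period-2 medium thus supports, for every odd $N$, a family
of one-armed spirals with $N-1$ free angles between their defect lines.

Several questions are not settled here. We have proved existence, not stability.
The coupling in (\ref{model}) acts in one direction, so the defects do not push
the core, and the drift found in the R\"ossler medium \cite{drift} is absent. At a
defect of level $j<K$, the modes beyond $B_j$ are shown to complete their phase
jump within a vanishing angle, but their inner profile is not determined. The
argument also requires inward transport of the doubling mode. In that regime the
directions of the lines are set from outside, in keeping with the numerical
finding that the R\"ossler line defect originates at the boundary \cite{DS}. The
offset in (\ref{shape}) depends only on the charge and wavelength of the spiral,
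and it could be tested directly on the stationary lines seen in experiments
\cite{exp}.

\end{document}
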